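\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\op}{o_{\mathrm p}}
\newcommand{\Op}{O_{\mathrm p}}
\newcommand{\dmin}{d_{\min}}
\newcommand{\dmax}{d_{\max}}

\begin{document}

\title{Robust Market Interventions\\ Without Eigenvector Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Must an authority learn the principal components of demand in order to
subsidize a market well? Galeotti, Golub, Goyal, Talam\`as, and Tamuz showed
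that when a noisily observed Slutsky matrix has \emph{significant structure},
some subsidy rule returns almost two dollars of surplus per dollar spent, with
high probability. Their proof traps an estimated eigenspace between two true
ones using the Davis--Kahan theorem. We give a shorter proof that estimates no
eigenspace. The subsidy is built from a difference of two matrix inverses.
Elementary scalar inequalities show that it works at the true parameters, and
the identity for a difference of inverses shows that it can be estimated. We
also state two regularity conditions that are implicit in the original
argument, and show that neither can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Firms with market power produce too little, and subsidies can reduce the
resulting loss. When there are many products, the effect of a subsidy depends
on a large matrix of cross-price effects, which no authority knows accurately.
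\citet{GGGTT}, henceforth GGGTT, proved that this need not prevent effective
policy. Suppose that the normalized Slutsky matrix has eigenvalues much larger
than the observation noise, and that the corresponding eigenvectors carry a
nonvanishing share of the quantity vector. Then the authority can, with high
probability, meet a spending target, leave every household almost unaffected,
and create almost two dollars of market surplus per dollar spent. This paper
gives a simpler proof of that theorem.

The original rule projects observed quantities onto the eigenvectors whose
estimated eigenvalues exceed a cutoff. Such a projection jumps when an
eigenvalue crosses the cutoff, so it need not be close to its true counterpart.
Most of the original proof deals with this problem. It uses three cutoffs and
three eigenspaces, applies the theorem of \citet{DK} twice, bounds a random
dimension with Weyl's inequality, and splits welfare and expenditure into main
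terms and remainders.

Our observation is that the theorem does not require a projection. Let $D$ be
the Slutsky matrix, $G$ the diagonal part of $-D$, and $b$ the scale of the
large eigenvalues. We subsidize in the direction $Kq^0$, where $q^0$ is the
quantity vector and
\[
K=G^{-1}-(G-D/b)^{-1}.
\]
The matrices inverted here are uniformly positive definite, and the noise in
$D$ enters only after division by $b$. Hence $K$ can be estimated consistently
in operator norm, whatever the spectrum of $D$ looks like. It then suffices to
study the true $K$, and what we need about it can be read from the function
$\lambda/(b+\lambda)$. The only outside tools are the spectral theorem and
Markov's inequality.

We prove all three conclusions of the theorem, uniformly over states, with no
restriction on eigenvalue gaps or on how slowly $b$ diverges, and with
own-price effects estimated rather than known. One point about the hypotheses
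should be stated at the outset. The original proof relies on a law of large
numbers for the quantity errors and on a bound on household bundles. Neither
appears in the original statement, which is false if read without them. We list
them as Assumption~\ref{as:reg}, in a form no stronger than the one used there.

\subsection{Structure of the paper}
Section~\ref{sec:model} sets out the model. Section~\ref{sec:tool} recalls
significant structure and establishes the properties of $K$
(Lemma~\ref{lem:K}). Section~\ref{sec:main} states the rule and
Theorem~\ref{thm:main}. The complete proof consists of Lemma~\ref{lem:K} and
the three steps of Appendix~\ref{app:main}. Section~\ref{sec:disc} discusses
the regularity conditions and some by-products of the argument.

\subsection{Related literature}
The model, the notion of significant structure, the surplus formulas, and the
theorem are due to GGGTT.\footnote{We follow their 2026 revision. Earlier
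versions speak of \emph{recoverable structure}.} We also take from them the
economic idea of subsidizing directions in which prices barely respond, and the
use of the trace of the normalized Slutsky matrix to control quantity noise.
Their approach builds on the principal-component analysis of interventions in
\citet{GGG}, and \citet{Golub} gives an expository account. We know of no
earlier proof of the theorem that avoids eigenspace recovery.

Replacing a spectral cutoff by the weights $\lambda/(b+\lambda)$ is the
classical idea of ridge regression \citep{HK}. The closest use of it that we
know is by \citet{FMMS}. They view these weights as a smooth projection onto
the top principal components, and then sharpen it into an accurate projection.
For the present problem no sharpening is needed. Shrinkage has also been
studied as an alternative to spectral cutoffs in forecasting \citep{DGR} and in
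inverse problems with a noisy operator \citep{Spokoiny}. The sum of the weights
is the effective dimension of learning theory \citep{CDV}. Our contribution is
to show that this familiar device removes the eigenspace analysis from the
theorem of GGGTT. No result of these papers is used in the proof.

\section{Framework}\label{sec:model}

The model is that of GGGTT, and Assumptions 1--4 carry their numbering. We
write $\|\cdot\|$ for the Euclidean norm and the associated operator norm, and
$\one$ for the vector of ones.

\subsection{Demand and supply}
There are $n$ products and finitely many households. At prices $p$, household
$h$ buys the bundle $q^h(p)$ that maximizes $V^h(x)-p\cdot x$, where $V^h$ is
twice differentiable and strictly concave. Market demand is
$q(p)=\sum_h q^h(p)$. An \emph{intervention} is a vector
$\sigma\in\mathbb R^n$ of per-unit subsidies. Given $\sigma$, firms set prices
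simultaneously, and firm $i$ earns $q_i(p)(p_i-c_i+\sigma_i)$.

Fix an equilibrium $p^0$ for $\sigma=0$, with quantities $q^0=q(p^0)\neq0$. We
abbreviate $q^h(p^0)$ to $q^h$. The Slutsky matrix $D$ is the Jacobian of
market demand at $p^0$. It is symmetric and negative semidefinite, with a
negative diagonal. Let $G=\diag(-D_{11},\dots,-D_{nn})$.

\begin{assumption}[Local uniqueness]
For small $\sigma$ there is exactly one equilibrium $p(\sigma)$ near $p^0$, and
it varies continuously with $\sigma$.
\end{assumption}

\begin{assumption}[Local linearity in own price]
Each derivative $\partial q_i/\partial p_i$ is constant near $p^0$.
\end{assumption}

\subsection{Interventions and surpluses}
Let $C^h$ be the surplus of household $h$, $C=\sum_hC^h$ consumer surplus, $P$
total profit, and $S=\sigma\cdot q(p(\sigma))$ expenditure. A dot denotes the
derivative at the status quo in the direction $\sigma$.

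The firms' first-order conditions read $q(p(\sigma))=G(p(\sigma)-c+\sigma)$.
Differentiating gives $\dot q=D\dot p=G(\dot p+\sigma)$, so
\begin{equation}\label{eq:price}
\dot p=-\Pi\sigma,\qquad\text{where }\Pi=(G-D)^{-1}G .
\end{equation}
The product rule and the envelope theorem give
\begin{equation}\label{eq:surplus}
\dot S=q^0\cdot\sigma,\qquad \dot C^h=-q^h\cdot\dot p,\qquad
\dot C=-q^0\cdot\dot p .
\end{equation}
Since $G(p^0-c)=q^0$, we also have
$\dot P=q^0\cdot(\dot p+\sigma)+(p^0-c)\cdot\dot q=2q^0\cdot(\dot p+\sigma)$.
Therefore
\begin{equation}\label{eq:frontier}
\dot C+\dot P=2\dot S-\dot C .
\end{equation}
The authority's task is thus to spend the target amount while hardly moving
prices.

\subsection{Signals and robustness}
The \emph{state} is $\theta=(D,q^0)$. The authority sees only
\[
\widehat D=D+E\qquad\text{and}\qquad \widehat q=q^0+\varepsilon .
\]
The law of the errors may depend on $\theta$. Given $\theta$, the
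$\varepsilon_i$ are i.i.d.\ with mean zero and are independent of $E$. A
\emph{rule} is a measurable map from signals to interventions. It achieves a
property \emph{$\epsilon$-robustly} if, in each state, the property holds with
probability at least $1-\epsilon$.

An \emph{environment} specifies, for every $n$, a set of states $\Theta(n)$ and
the law of the errors in each state. All asymptotic notation is uniform over
states. Thus $X=\op(1)$ means that
$\sup_{\theta\in\Theta(n)}\mathbb P_\theta(|X|>\eta)\to0$ for each $\eta>0$.
Likewise, $X=\Op(1)$ means that for each $\eta>0$ there is an $L$ with
$\sup_{\theta\in\Theta(n)}\mathbb P_\theta(|X|>L)<\eta$ for all large $n$.

\begin{assumption}[Bounded own-price effects]\label{as:bounded}
There are constants $0<\dmin\le\dmax$ such that $\dmin\le G_{ii}\le\dmax$ for
all $i$, all $n$, and all states.
\end{assumption}

\begin{assumption}[Recoverable diagonal]\label{as:diag}
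From $\widehat D$ the authority can compute a diagonal matrix $\widehat G$ with
$\|\widehat G-G\|=\op(1)$.
\end{assumption}

The last assumption collects the two conditions mentioned in the introduction.
Let $\bar\varepsilon=\frac1n\sum_i\varepsilon_i$.

\begin{assumption}[Regularity]\label{as:reg}\leavevmode
\begin{enumerate}[(a)]
\item The average error is negligible relative to the typical quantity:
$\bar\varepsilon=\op(\|q^0\|/\sqrt n)$.
\item There is a constant $\kappa$ such that $\|q^h\|\le\kappa\|q^0\|$ for all
$h$, all $n$, and all states.
\end{enumerate}
\end{assumption}

Since $\mathbb E[n\bar\varepsilon^2]=\mathbb E\|\varepsilon\|^2/n$, part (a)
holds whenever $\mathbb E\|\varepsilon\|^2=O(\|q^0\|^2)$. Part (b) holds with
$\kappa=1$ whenever no household consumes a negative amount.
Section~\ref{sec:limits} explains where the original proof uses each part.

\section{Significant structure and damped pass-through}\label{sec:tool}

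\subsection{Significant structure}
Let $A=-G^{-1/2}DG^{-1/2}$ and $\underline q^0=G^{-1/2}q^0$. The matrix $A$ is
the negative of the normalized Slutsky matrix. It is positive semidefinite with
unit diagonal, so $\tr A=n$. Let $Q_b$ be the orthogonal projection onto the
span of the eigenvectors of $A$ with eigenvalues at least $b$.

\begin{definition}[GGGTT]\label{def:ss}
An environment has \emph{significant structure} if there are a sequence
$b=b(n)\to\infty$ and a constant $\delta>0$ such that:
\begin{enumerate}[(1)]
\item $\|\varepsilon\|=\Op(\|q^0\|)$;
\item $\|E\|=\op(b)$;
\item $\|Q_b\,\underline q^0\|\ge\delta\|\underline q^0\|$ for all $n$ and all
states.
\end{enumerate}
\end{definition}

\subsection{A key tool: The damped pass-through matrix}
Define the symmetric matrix
\begin{equation}\label{eq:K}
K=G^{-1}-(G-D/b)^{-1}.
\end{equation}
If $b$ were $1$, equations \eqref{eq:price}--\eqref{eq:frontier} would give
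$\dot C+\dot P-\dot S=q^0\cdot KG\sigma$. So $K$ describes the pass-through of
subsidies to net surplus, computed after dividing $D$ by $b$ and holding $G$
fixed. The next lemma shows that $K$ keeps a fixed share of the quantity
vector, that subsidies built from it hardly move prices, and that it is small
in most directions.

\begin{lem}\label{lem:K}
Under Assumption~\ref{as:bounded} and condition (3) of Definition~\ref{def:ss}:
\begin{enumerate}[(a)]
\item $q^0\cdot Kq^0\ge\delta^2\|q^0\|^2/(2\dmax)$;
\item $\|\Pi K\|\le1/(\dmin b)$;
\item $\|K\|\le1/\dmin$ and $\tr(K^2)\le n/(\dmin^2b)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f(\lambda)=\lambda/(b+\lambda)=1-(1+\lambda/b)^{-1}$. Substituting
$D=-G^{1/2}AG^{1/2}$ gives
\[
K=G^{-1/2}f(A)\,G^{-1/2},\qquad
\Pi K=G^{-1/2}(I+A)^{-1}f(A)\,G^{-1/2}.
\]
For $\lambda\ge0$ we have $0\le f(\lambda)\le\min\{1,\lambda/b\}$, and for
$\lambda\ge b$ we have $f(\lambda)\ge\frac12$. Hence
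\[
q^0\cdot Kq^0=\underline q^0\cdot f(A)\underline q^0
\ge\tfrac12\|Q_b\,\underline q^0\|^2\ge\tfrac12\delta^2\|q^0\|^2/\dmax ,
\]
which is (a). Part (b) follows from $0\le f(\lambda)/(1+\lambda)\le1/b$.
Finally, $K$ is positive semidefinite with $\|K\|\le1/\dmin$ and
$\tr K\le\tr f(A)/\dmin\le n/(\dmin b)$. Part (c) follows because
$\tr(K^2)\le\|K\|\tr K$.
\end{proof}

\section{Main result}\label{sec:main}

Given a spending target $s>0$, the authority puts its estimates into
\eqref{eq:K} and chooses
\begin{equation}\label{eq:rule}
\sigma=s\,\frac{\widehat K\widehat q}{\widehat q\cdot\widehat K\widehat q},
\qquad\text{where }
\widehat K=\widehat G^{-1}-(\widehat G-\widehat D/b)^{-1}.
\end{equation}
If one of the inverses does not exist or the denominator vanishes, it chooses
$\sigma=0$. Like the rule of GGGTT, this rule uses the sequence $b(n)$, which
belongs to the environment and does not depend on the state.

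\begin{thm}[GGGTT, Theorem 1]\label{thm:main}
Suppose an environment has significant structure and satisfies Assumptions
1--5. Fix $\epsilon>0$ and $s>0$. For all large $n$, the rule \eqref{eq:rule}
achieves the following three properties jointly and $\epsilon$-robustly:
\begin{enumerate}[(i)]
\item $\dot C+\dot P\ge(2-\epsilon)\dot S$;
\item $|\dot C|<\epsilon$, and $|\dot C^h|<\epsilon$ for every household $h$;
\item $|\dot S-s|<\epsilon$.
\end{enumerate}
\end{thm}

By \eqref{eq:frontier}, an intervention with $\dot C\ge0$ cannot return more
than two dollars per dollar. The rule therefore approaches the best return
available to a fully informed authority that does not harm consumers.

\subsection{Sketch of the proof}
An authority that knew the state could choose
\begin{equation}\label{eq:oracle}
\sigma^*=s\,\frac{Kq^0}{q^0\cdot Kq^0}.
\end{equation}
This costs exactly $s$. By parts (a) and (b) of Lemma~\ref{lem:K}, its effect
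on consumers is of order $1/b$. So it is enough to show that $\sigma$ is close
to $\sigma^*$. Matrix noise is harmless because inversion is Lipschitz near a
uniformly positive definite matrix. Quantity noise is harmless because it is
spread evenly over $n$ directions, while $\tr(K^2)$ is only $O(n/b)$.
Appendix~\ref{app:main} carries out these steps.

\section{Discussion and concluding remarks}\label{sec:disc}

\subsection{The role of the regularity conditions}\label{sec:limits}
Assumption~\ref{as:reg} excludes no case covered by the original argument. To
control quantity noise, GGGTT take the variance $v$ of $\varepsilon_i$ to be
finite and, when $v>0$, use the law of large numbers
$\|\varepsilon\|^2/(nv)\to1$. Together with condition (1) of
Definition~\ref{def:ss}, this gives $nv=O(\|q^0\|^2)$, which implies
Assumption~\ref{as:reg}(a). Their law of large numbers is not automatic,
because the distribution of $\varepsilon_i$ changes with $n$. To control an
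individual household, they repeat an estimate with $q^h$ in place of $q^0$,
which requires Assumption~\ref{as:reg}(b). The next result shows that no proof
can simply omit either condition.

\begin{prop}\label{prop:limits}
Let $s>0$ and $0<\epsilon<\min\{s/3,1/2\}$.
\begin{enumerate}[(1)]
\item There is an environment with significant structure, satisfying
Assumptions 1--4 and \ref{as:reg}(b), in which no rule achieves (iii)
$\epsilon$-robustly for any $n\ge3$.
\item There is an environment with significant structure, satisfying
Assumptions 1--4 and \ref{as:reg}(a), in which no intervention satisfies both
(ii) and (iii) for any $n\ge3$.
\end{enumerate}
\end{prop}

In the first example, the errors have mean zero only because of very rare large
values, and the typical signal hides the size of the market. In the second,
households hold large offsetting positions. The proof is in
Appendix~\ref{app:limits}.

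\subsection{What the argument uses}
The proof does not need $E$ to be symmetric or independent of $\varepsilon$.
Given Assumption~\ref{as:reg}(a), the quantity errors need only be
exchangeable, and they need not have moments. Assumption~\ref{as:reg}(b) enters
only in the clause on individual households. If consumption is nonnegative,
that clause improves to $\sum_h|\dot C^h|\le\|q^0\|\,\|\dot p\|=\op(1)$.

In the leading case of i.i.d.\ mean-zero errors with
$\mathbb E\|\varepsilon\|^2=O(\|q^0\|^2)$, Step~2 of the proof reduces to one
line:
\[
\mathbb E\|K\varepsilon\|^2=\tfrac1n\,\mathbb E\|\varepsilon\|^2\,\tr(K^2)
=O(\|q^0\|^2/b).
\]
The same proof then gives a rate. Each of $|\dot S-s|$, $|\dot C|$, and
$\max_h|\dot C^h|$ is $\Op\bigl(\|E\|/b+\|\widehat G-G\|+b^{-1/2}\bigr)$.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Dividing $q^0$, $\varepsilon$, and every $q^h$ by $\|q^0\|$ multiplies $\sigma$
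and $\dot p$ by $\|q^0\|$, and so leaves the expressions in \eqref{eq:surplus}
unchanged. We may therefore assume that $\|q^0\|=1$. All constants below are
independent of $n$ and of the state.

\medskip
\noindent\emph{Step 1: $\|\widehat K-K\|=\op(1)$.}
Let $\eta=\|\widehat G-G\|+\|E\|/b$. By Assumption~\ref{as:diag} and condition
(2) of Definition~\ref{def:ss}, $\eta=\op(1)$. Let $(M,\widehat M)$ be either
$(G,\widehat G)$ or $(G-D/b,\ \widehat G-\widehat D/b)$. In both cases
$M\succeq\dmin I$ and $\|\widehat M-M\|\le\eta$. When $\eta\le\dmin/2$, we have
$\|\widehat Mx\|\ge\dmin\|x\|/2$ for all $x$. So $\widehat M$ is invertible,
and
\[
\|\widehat M^{-1}-M^{-1}\|=\|\widehat M^{-1}(M-\widehat M)M^{-1}\|
\le2\eta/\dmin^2 .
\]
Thus, with probability tending to one uniformly over states, $\widehat K$ is
defined and $\|\widehat K-K\|\le4\eta/\dmin^2$.

\medskip
\noindent\emph{Step 2: $\|K\varepsilon\|=\op(1)$.}
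Let $w$ be the unit vector in the direction of
$\varepsilon-\bar\varepsilon\one$, with $w=0$ if that vector is zero. The
matrix $\Sigma=\mathbb E[ww^\T]$ is invariant under permutations of the
coordinates, and $\Sigma\one=0$. Hence $\Sigma=\gamma(I-\one\one^\T/n)$, where
$0\le(n-1)\gamma=\tr\Sigma\le1$. Given the state, $K$ is not random, so
Lemma~\ref{lem:K}(c) gives
\[
\mathbb E\|Kw\|^2=\tr(K\Sigma K)\le\frac{\tr(K^2)}{n-1}\le\frac{2}{\dmin^2b}
\qquad(n\ge2).
\]
By Markov's inequality, $\|Kw\|=\op(1)$. Since
$\|\varepsilon-\bar\varepsilon\one\|\le\|\varepsilon\|$, condition (1) of
Definition~\ref{def:ss} and Assumption~\ref{as:reg}(a) yield
\[
\|K\varepsilon\|\le\|Kw\|\,\|\varepsilon\|+\|K\|\sqrt n\,|\bar\varepsilon|
=\op(1).
\]

\medskip
\noindent\emph{Step 3: Conclusion.}
Put $r=\widehat K\widehat q-Kq^0=(\widehat K-K)\widehat q+K\varepsilon$.
Because $\|\widehat q\|=\Op(1)$, Steps 1 and 2 give $\|r\|=\op(1)$ and
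\[
\widehat q\cdot\widehat K\widehat q-q^0\cdot Kq^0
=\widehat q\cdot r+q^0\cdot K\varepsilon=\op(1).
\]
So the numerator and denominator in \eqref{eq:rule} are within $\op(1)$ of
those in \eqref{eq:oracle}. By Lemma~\ref{lem:K}(a) and (c), the numerator in
\eqref{eq:oracle} is bounded and the denominator is bounded away from zero.
Therefore $\|\sigma-\sigma^*\|=\op(1)$.

Now $q^0\cdot\sigma^*=s$, so $\dot S=s+\op(1)$. Since $G-D\succeq\dmin I$, we
have $\|\Pi\|\le\dmax/\dmin$. With Lemma~\ref{lem:K}(a) and (b), this gives
\[
\|\dot p\|\le\|\Pi\sigma^*\|+\|\Pi\|\,\|\sigma-\sigma^*\|
\le\frac{2s\,\dmax}{\delta^2\dmin\,b}
+\frac{\dmax}{\dmin}\|\sigma-\sigma^*\|=\op(1).
\]
By \eqref{eq:surplus} and Assumption~\ref{as:reg}(b), $|\dot C|\le\|\dot p\|$
and $\max_h|\dot C^h|\le\kappa\|\dot p\|$. Hence, for all large $n$ and in
every state, the following hold together with probability at least
$1-\epsilon$: properties (ii) and (iii), $\dot S\ge s/2$, and
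$\dot C\le\epsilon s/2$. On this event $\dot C\le\epsilon\dot S$, and
\eqref{eq:frontier} gives (i). \qed

\section{Proof of Proposition~\ref{prop:limits}}\label{app:limits}

Both parts use the following markets. For $k\in\{1,2\}$, let
\[
D=-\tfrac12(I+\one\one^\T),\qquad q^0=k\one,\qquad c=\one,\qquad
p^0=(k+1)\one,
\]
and let demand be $q(p)=q^0+D(p-p^0)$. Any affine demand $a+B(p-p^0)$ with $B$
symmetric and negative definite is that of a household with
$V(x)=p^0\cdot x+\frac12(x-a)\cdot B^{-1}(x-a)$. Profits are strictly concave
in own price, and the first-order conditions form a nonsingular linear system
that $p^0$ solves when $\sigma=0$. So Assumptions 1 and 2 hold.

Take $E=0$. Since $G=I$, Assumptions 3 and 4 hold. Since
$D\one=-\frac{n+1}2\one$, conditions (2) and (3) of Definition~\ref{def:ss}
hold with $b=n/2$ and $\delta=1$.

\subsection{Part 1: Quantity errors}
There is one household, and the two states are $k=1$ and $k=2$. In state $k$,
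the errors are i.i.d.\ with
\[
\varepsilon_i=
\begin{cases}
-k&\text{with probability }1-n^{-2},\\
k(n^2-1)&\text{with probability }n^{-2}.
\end{cases}
\]
They have mean zero. With probability at least $1-1/n$ we have
$\varepsilon=-q^0$, so condition (1) of Definition~\ref{def:ss} holds. On this
event the signal is $(D,0)$ in both states. Since $1-1/n>\epsilon$, an
$\epsilon$-robust rule must satisfy (iii) in both states at this signal. If it
chooses $\sigma$ there and $x=\one\cdot\sigma$, then $|x-s|<s/3$ and
$|2x-s|<s/3$. The first inequality gives $x>2s/3$ and the second gives
$x<2s/3$, a contradiction.

\subsection{Part 2: Household bundles}
There is one state, $k=1$, and $\varepsilon=0$. For each product $i$ there are
two households, with demands $q(p)/(2n)\pm n^3e_i$, where $e_i$ is the $i$th
coordinate vector. These $2n$ demands sum to $q(p)$. By \eqref{eq:surplus}, the
surplus changes of the two households attached to product $i$ differ by
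$2n^3|\dot p_i|$. So (ii) forces $|\dot p_i|<\epsilon/n^3$ for every $i$. By
\eqref{eq:price}, $\sigma=-(I-D)\dot p$, and therefore
\[
|\dot S|=|\one\cdot(I-D)\dot p|=\frac{n+3}{2}\,|\one\cdot\dot p|
<\frac{n+3}{2n^2}\,\epsilon<\epsilon .
\]
As $s>3\epsilon$, property (iii) fails. \qed

\end{document}
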